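\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newtheorem*{QPTheorem}{(Thm.~\ref{thm:qp}) Quasipolynomial Theorem}
\newtheorem*{CTheorem}{(Thm.~\ref{thm:congruence}) Congruence Theorem}
\newtheorem*{BTheorem}{(Thm.~\ref{thm:four}) Four Block Theorem}
\newtheorem*{STheorem}{(Thm.~\ref{thm:surface}) No Formula Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Prim{\mathcal P}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\sgn}{sgn}

\title[No formula for components of multicurves]{There is no gcd formula for the number of components of a multicurve}
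\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multicurve $(p,q)$ on a torus has $\gcd(p,q)$ components. We show that on every surface of
complexity at least two, no expression built from the Dehn--Thurston coordinates by ring operations,
integer division, gcd and case distinctions counts the components of a multicurve, or even decides
whether it is connected. The reason is that such expressions cannot see noncongruence subgroups of
$\SL(2,\Z)$. By contrast, in any one-parameter polynomial family of multicurves the number of
components is eventually a quasipolynomial.
\end{abstract}

\maketitle

\section{Introduction}

Multicurves on a surface are parameterized by integer vectors, such as Dehn--Thurston coordinates
or weights on a train track. Changes of coordinates and the action of a mapping class are given by
explicit piecewise linear expressions \cite{PennerHarer}. The number of components is harder to read
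off. On a torus it is the gcd of the two coordinates. On other surfaces it is computed by efficient
algorithms which resemble Euclid's (see \cite{HaasSusskind, AHT, YurttasHall}), and Penner
\cite{Penner} has posed the problem of finding a closed expression for it.

The simplest instance of the problem is a question about permutations. Cut a row of objects into
consecutive blocks of lengths $\lambda_1,\dots,\lambda_d$, and reverse the order of the blocks,
keeping the order within each block. Write $\cyc(\lambda_1,\dots,\lambda_d)$ for the number of cycles
of this permutation. Then
\[
\cyc(\lambda_1,\lambda_2)=\gcd(\lambda_1,\lambda_2),\qquad
\cyc(\lambda_1,\lambda_2,\lambda_3)=\gcd(\lambda_1+\lambda_2,\lambda_2+\lambda_3).
\]
The same function appears in the study of discrete interval exchanges (\cite{PakRedlich}), as the
number of components of a bi-rainbow meander (\cite{FiedlerCastaneda}), and as the index of a
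parabolic subalgebra of $\mathfrak{gl}_n$ (\cite{DergachevKirillov, CHMW}). No similar identity has
been found for four blocks. The strongest negative result that we know of is due to Karnauhova and
Liebscher \cite{KarnauhovaLiebscher}, who proved that for $d\ge 4$ the function $\cyc$ is not the gcd
of two homogeneous integer polynomials. This leaves room for most of the expressions one would try.
Coordinate changes are only piecewise linear, so a formula should be allowed to have cases, and
it might also use several gcds, nested inside one another or applied to quotients and remainders.

In this paper we exclude all such expressions, and determine exactly which surfaces admit one.
The phrase ``closed expression'' has no fixed meaning, so we begin by saying what we allow.

\begin{definition}\label{def:formula}
A {\em formula} is a function $\Z^d\to\Z$ obtained from the coordinates and integer constants by
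finitely many applications of the operations
\[
u+v,\qquad u-v,\qquad uv,\qquad \lfloor u/v\rfloor,\qquad \gcd(u,v),\qquad \sgn(u).
\]
By convention $\lfloor u/0\rfloor=0$ and $\gcd(u,0)=|u|$. A formula {\em detects} a property on a subset
of $\Z^d$ if, on that subset, it vanishes exactly where the property holds.
\end{definition}

Maxima, remainders and least common multiples are formulas. So is any function defined by formulas
in finitely many cases, where the cases are given by equations, inequalities or divisibilities between
formulas. In particular every integer valued piecewise linear function, with finitely many rational
pieces, is a formula. A composition of formulas is a formula.

\subsection{Statement of results}

In \S~\ref{exchange_section} we consider {\em exchanges}, a common model for block permutations and
weighted train tracks. We show that they behave simply in families with one parameter.

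\begin{QPTheorem}
If the lengths in an exchange of fixed type are eventually quasipolynomial functions of $n$, then so
is the number of its components.
\end{QPTheorem}

There are general theorems of this kind for sets defined by linear inequalities with polynomial
coefficients and a fixed number of quantifiers \cite{BGW}. Components are defined by paths of
unbounded length, so we argue directly. Since every eventually quasipolynomial function is a formula, an
obstruction cannot come from a single polynomial family with one parameter.

\medskip

In \S~\ref{formula_section} we find an obstruction with two parameters. Let $\Prim$ be the set of
primitive vectors in $\Z^2$, and $\Prim_+$ the subset with positive entries.

\begin{CTheorem}
Let $X\subset\Prim$ be invariant under a finite index subgroup of $\SL(2,\Z)$. Then membership in $X$
is detected on $\Prim_+$ by a formula if and only if there is an integer $M\ge1$ such that membership of
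$x\in\Prim$ in $X$ depends only on $x$ mod $M$.
\end{CTheorem}

Mansour, Schieber and Tiwari \cite{MST} showed that the gcd cannot be computed by a bounded number of
the other operations in Definition~\ref{def:formula}; see also van den Dries and Moschovakis
\cite{vdDM}. We borrow from these papers the idea of removing integer divisions by restricting to inputs
built from very large, very divisible parameters. Here the gcd is itself available to the formula,
and a separate argument is needed to remove it.

\medskip

In \S~\ref{multicurve_section} we apply the Congruence Theorem to the family $\cyc(q,2q,2q,p)$. This
family comes from a square-tiled surface of genus two. That such surfaces give rise to noncongruence
subgroups is known from work of Hubert--Leli\`evre \cite{HubertLelievre} and Weitze-Schmith\"usen
\cite{Weitze}.

\begin{BTheorem}
No formula detects the property $\cyc(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=1$ on positive integer
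vectors. In particular, no formula computes $\cyc(\lambda_1,\lambda_2,\lambda_3,\lambda_4)$.
\end{BTheorem}

\begin{example}
For $p=1,2,3,4,5$ the values of $\cyc(1,2,2,p)$ are $3,1,3,3,1$, and they repeat with period $5$.
One might guess that for coprime $p$ and $q$ the value of $\cyc(q,2q,2q,p)$ is governed by some
congruence. The proof of Lemma~\ref{lem:noncongruence} shows that, for every modulus, each residue
class of primitive vectors contains both pairs for which the value is $1$ and pairs for which it is not.
\end{example}

The last theorem answers Penner's problem for expressions in the sense of Definition~\ref{def:formula}.

\begin{STheorem}
Let $S$ be an orientable surface of genus $g$ with $s$ punctures and $\chi(S)<0$. If $3g-3+s\le 1$, the
number of components of a multicurve is a formula in its Dehn--Thurston coordinates. If
$3g-3+s\ge 2$, no formula in these coordinates detects whether a multicurve is connected.
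\end{STheorem}

\section{Exchanges}\label{exchange_section}

A function $f:\N\to\Z$ is {\em eventually quasipolynomial} if there is a modulus such that, on each
residue class, $f$ agrees for $n\gg0$ with a polynomial in $\Q[n]$. These functions form a ring. We
need the following fact about division, proved by Calegari--Walker \cite[\S~2]{CalegariWalker} and by
Chen--Li--Sam \cite{ChenLiSam}.

\begin{lemma}\label{lem:division}
If $f$ and $g$ are eventually quasipolynomial and eventually positive, then the integer quotient and
the remainder of $f(n)$ by $g(n)$ are eventually quasipolynomial.
\end{lemma}

\begin{definition}
An {\em exchange} consists of two partitions of an interval $\{1,\dots,N\}$ into consecutive blocks,
called the {\em top} and {\em bottom} rows, together with a matching of all the blocks into pairs of
equal length. Matched blocks may lie in the same row. Each pair, called a {\em band}, comes with a
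bijection between its blocks which is a translation or a reflection. The {\em type} of the exchange is
all of this data except the lengths. Bands of length zero are allowed.
\end{definition}

For each band, join every point of one block to its image in the other block. The result is a graph on
$\{1,\dots,N\}$ in which every vertex has valence two. Its components are the {\em components} of the
exchange. For example, $\cyc(\lambda_1,\dots,\lambda_d)$ counts the components of an exchange with $d$
bands.

\begin{theorem}\label{thm:qp}
If the lengths in an exchange of fixed type are eventually quasipolynomial functions of $n$, then so
is the number of its components.
\end{theorem}

The proof applies Rauzy induction \cite{Rauzy}, accelerated as in \cite{Zorich}, to all large $n$ at
once. The point is that it terminates.

\begin{proof}
We may treat residue classes of $n$ separately and discard finitely many $n$. So assume that the
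lengths are polynomials, and delete the bands of length zero. Any comparison of two polynomials has the
same outcome for all $n\gg0$. We induct on the number of bands, and then on the sum of the degrees of
their lengths. With no bands there is nothing to prove.

Let $A$ and $B$ be the last blocks of the top and bottom rows, with lengths $\lambda_A,\lambda_B$ and
partners $A',B'$. There are three possibilities.
\begin{enumerate}
\item $A$ and $B$ form a band. It accounts for $\lambda_A$ components if it is a translation, and
$\lceil\lambda_A/2\rceil$ if it is a reflection. Delete it.
\item $A$ and $B$ lie in different bands and $\lambda_A=\lambda_B$. Delete the last $\lambda_A$ points,
and match $A'$ with $B'$ by the composite bijection.
\item The lengths differ, say $\lambda_A>\lambda_B$. Delete the last $\lambda_B$ points. The part of
$A'$ which corresponded to them becomes a new block, matched with $B'$ by the composite bijection.
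The band of $A$ is the {\em winner}, and its length becomes $\lambda_A-\lambda_B$. The band of $B$ is
the {\em loser}, and keeps its length.
\end{enumerate}
In (2) and (3) the deleted points lie outside $A'$ and $B'$. These moves therefore only suppress
vertices of valence two, and preserve the number of components. In cases (1) and (2) we are done by
induction, and the same is true if move (3) lowers a degree. So suppose that move (3) can be applied to
the polynomial lengths forever, without changing any degree.

The leading coefficients are positive and lie in a fixed group $\frac1D\Z$. They never increase, and one
of them decreases whenever the winner and loser have equal degree. So from some time on, the winner
always has larger degree than the loser. The winner of one move takes part in the next, so from then on
every change of winner raises the degree of the winner. Thus eventually one band wins every move. Say
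its block $A$ is last in the top row.

If $A'$ were in the top row, each move would reduce the number of bottom blocks. If $A'$ were in the
bottom row and the band were a reflection, each move would reduce the number of blocks to the right of
$A'$. Neither can go on forever. So $A'$ is in the bottom row, the band is a translation, and the moves
cyclically permute the blocks to the right of $A'$. Let $\mu$ be the total length of these blocks. They
all lose, so $\deg\mu<\deg\lambda_A$.

One full round of moves restores the type and replaces $\lambda_A$ by $\lambda_A-\mu$. For each large
$n$, perform $\lfloor(\lambda_A(n)-1)/\mu(n)\rfloor$ full rounds. The new length of $A$ lies between $1$
and $\mu(n)$, and it is eventually quasipolynomial by Lemma~\ref{lem:division}. On each residue class of a
suitable modulus the sum of the degrees has dropped, and the induction is complete.
\end{proof}

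\section{Formulas and Congruences}\label{formula_section}

This section is independent of the previous one. Its goal is Theorem~\ref{thm:congruence}.

We write $x=(p,q)$ for a vector in $\Z^2$, and define $U,L\in\SL(2,\Z)$ by $U(p,q)=(p+q,q)$ and
$L(p,q)=(p,q+p)$. The positive denominator of a rational number $r$ in lowest terms is $\den(r)$. A
statement holds for {\em sufficiently divisible} $n$ if it holds for all positive multiples of some
positive integer. Any statement true for $n\gg0$ has this property.

\begin{definition}
Let $x_0\in\Z^2$, let $Q$ and $N$ be positive integers, and let $R\in\Z[t]$ be a nonzero polynomial with
no real root greater than $N$. Consider the set of $(p,q)\in\Prim$ such that
\[
q>N,\qquad p>q^N,\qquad (p,q)\equiv x_0 \bmod Q,\qquad \gcd(R(p),R(q))\mid Q.
\]
If this set is nonempty, we call it the {\em cell} with data $(x_0,Q,R,N)$.
\end{definition}

We will often use the following remark. If $\gcd(u,v)$ divides $Q$, then it equals $\gcd(u,v,Q)$, which
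depends only on $u$ and $v$ mod $Q$.

\begin{lemma}\label{lem:stable}
Let $x$ lie in a cell $B$. For sufficiently divisible $m_1$, and then for sufficiently divisible
$m_2$, the vector $U^{m_2}L^{m_1}x$ lies in $B$.
\end{lemma}
\begin{proof}
The vector is $(\tilde p,\tilde q)$, where $\tilde q=q+m_1p$ and $\tilde p=p+m_2\tilde q$. If $QR(p)$
divides $m_1$ and $QR(\tilde q)$ divides $m_2$, then it is congruent to $x$ mod $Q$, and
\[
\gcd(R(p),R(q))=\gcd(R(p),R(\tilde q))=\gcd(R(\tilde p),R(\tilde q)).
\]
The inequalities hold once $m_2$ is large.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $B$ be a cell, let $\rho\in\Q(p,q)$ be nonzero, and let $C\in\Q[p,q]$. There is a cell
$B'\subset B$ on which
\begin{enumerate}
\item $\rho$ is defined and has constant nonzero sign;
\item $\den(\rho)$ agrees with a polynomial in $\Q[p,q]$; and
\item $\lfloor C\rfloor-C$ is constant.
\end{enumerate}
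\end{lemma}
\begin{proof}
Let $B$ have data $(x_0,Q,R,N)$. Write $\rho=f/g$, where $f,g\in\Z[p,q]$ have no common nonconstant
factor. B\'ezout's identity in $\Q(p)[q]$ and in $\Q(q)[p]$ shows that the ideal $(f,g)$ of $\Z[p,q]$
contains a nonzero polynomial in $p$ alone and one in $q$ alone. Multiplying them, we get a nonzero
$R_1\in\Z[t]$ such that $R_1(p)$ and $R_1(q)$ both lie in $(f,g)$. Put $R'=RR_1$.

Choose $N'\ge N$ beyond the real roots of $R'$, and so large that $f$ and $g$ have the signs of their
lexicographically leading coefficients whenever $q>N'$ and $p>q^{N'}$. By Lemma~\ref{lem:stable}, some
$x_1=(p_1,q_1)\in B$ satisfies these two inequalities. Let $Q'$ be a positive common multiple of $Q$, of
$\gcd(R'(p_1),R'(q_1))$, and of the denominators of the coefficients of $C$. The data $(x_1,Q',R',N')$
define a cell $B'$ containing $x_1$.

Let $(p,q)\in B'$. Then $\gcd(R(p),R(q))$ divides $\gcd(R'(p),R'(q))$ and hence $Q'$. So it has the same
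value as at $x_1$, and divides $Q$. This shows $B'\subset B$. In the same way $\gcd(f(p,q),g(p,q))$
divides $Q'$, so it is constant on $B'$. As $\den(\rho)=|g|/\gcd(f,g)$, this proves (2). Statements (1) and
(3) follow from the choice of $N'$ and $Q'$.
\end{proof}

The gcd condition in a cell involves infinitely many primes. The next lemma shows that it still cannot
separate orbits which are not separated by congruences.

\begin{lemma}\label{lem:orbit}
Let $\Gamma$ have finite index in $\SL(2,\Z)$. There is an integer $M\ge 1$ with the following property.
If $y\in\Prim$ is congruent mod $M$ to some element of a cell $B$, then the orbit $\Gamma y$ meets $B$.
\end{lemma}
\begin{proof}
The closure of $\Gamma$ in $\SL(2,\widehat\Z)$ has finite index, so it is open. Choose $M$ so that it
contains the kernel of reduction mod $M$. Also choose $e\ge1$ with $U^e,L^e\in\Gamma$.

Let $B$ have data $(x_0,Q,R,N)$, where we may assume that $x_0=(p_0,q_0)$ lies in $B$ and $y\equiv x_0$
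mod $M$. Some $h\in\SL(2,\Z)$ takes $y$ to $x_0$. Since $h$ fixes $y$ mod $M$, it is congruent to a
unipotent matrix fixing $y$. Correcting by this matrix, we may assume $h\equiv I$ mod $M$. So $h$ lies in
the closure of $\Gamma$. Hence, with $Q'=(eQR(p_0))^2$, there is a vector $(p,q)\in\Gamma y$ congruent to
$x_0$ mod $Q'$.

We may add multiples of $Q'q$ to $p$, or multiples of $Q'p$ to $q$, without leaving the orbit or the
residue class. We do so in three steps, in which $\ell$ denotes a prime.
\begin{enumerate}
\item Make $q$ nonzero, and then make $p>N$. Now $R(p)\ne0$.
\item Change $q$ so that $q>N$, and no $\ell\nmid Q'$ divides both $q$ and $R(p)$. Only the finitely
many $\ell\mid R(p)$ matter. If $\ell\mid p$ then $\ell\nmid q$ by primitivity. If $\ell\nmid Q'p$ then
the residue of $q$ mod $\ell$ can be prescribed, by the Chinese remainder theorem.
\item Change $p$ so that $p>q^N$, and $p\equiv p_0$ mod $\ell$ for each $\ell$ which divides the nonzero
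integer $R(q)$ but does not divide $Q'q$.
\end{enumerate}

Let $G=\gcd(R(p),R(q))$ for the final vector, and suppose $\ell\mid G$ but $\ell\nmid Q'$. If
$\ell\mid q$, then step (3) did not change $p$ mod $\ell$, and we contradict step (2). If $\ell\nmid q$,
then $\ell\mid R(p_0)$ by step (3), which contradicts $\ell\nmid Q'$. So every prime factor of $G$ divides
$Q'$. For such a prime, $v_\ell(R(p_0))<v_\ell(Q')$, and therefore $v_\ell(R(p))<v_\ell(Q')$ as well. Thus
$G\mid Q'$. It follows that $G=\gcd(R(p_0),R(q_0),Q')$, which divides $Q$. So $(p,q)\in B$.
\end{proof}

We now introduce auxiliary variables. Put $K_j=\Q(p,q,n_1,\dots,n_j)$.

\begin{definition}
A statement about $(x,n_1,\dots,n_j)$ holds {\em almost always over} a cell $B$ if it holds for every
$x\in B$, for sufficiently divisible $n_1$ (given $x$), for sufficiently divisible $n_2$ (given $x$ and
$n_1$), and so on.
\end{definition}

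This notion is preserved by finite conjunctions and by {\em shrinking} $B$, that is, replacing it by a
cell contained in it. If a statement holds almost always over $B$, then for each $x\in B$ it holds for
some $n_1,\dots,n_j$.

\begin{lemma}\label{lem:sign}
Let $\rho\in K_j$ be nonzero. Any cell can be shrunk so that, almost always, $\rho$ is defined and has a
fixed nonzero sign.
\end{lemma}
\begin{proof}
For $j=0$ this is Lemma~\ref{lem:shrink}. For $j\geq 1$, write $\rho$ as a ratio of polynomials in
$n_j$, and apply the case $j-1$ to their nonzero coefficients. For $n_j\gg0$ the two leading
coefficients determine the sign.
\end{proof}

The next lemma removes the last variable from a floor or a denominator. It is a version with parameters
of the division and gcd lemmas for quasipolynomials in \cite{CalegariWalker, ChenLiSam}.

\begin{lemma}\label{lem:descent}
Let $\rho\in K_j$ with $j\ge1$. Any cell can be shrunk so that the following hold almost always.
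\begin{enumerate}
\item $\lfloor\rho\rfloor=\alpha+\epsilon\lfloor\epsilon P(0)\rfloor$ for fixed $\alpha\in K_j$ and
$\epsilon=\pm1$, where $P\in K_{j-1}[n_j]$ is the polynomial part of $\rho$ as a function of $n_j$.
\item $\den(\rho)=\beta\den(\rho')$ for fixed $\beta\in K_j$ and $\rho'\in K_{j-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $n=n_j$. By Lemma~\ref{lem:sign} we may assume that the finitely many rational functions below,
and the coefficients of the polynomials among them, are almost always defined and of fixed sign.

(1) Write $\rho=P+\eta$, where $\eta$ is zero or has negative degree in $n$. Fix values of the earlier
variables. For sufficiently divisible $n$, the number $P(n)-P(0)$ is an integer and
$|\eta(n)|<1/\den(P(0))$. Therefore
\[
\lfloor\rho\rfloor=P(n)-P(0)+
\begin{cases}
\lfloor P(0)\rfloor & \text{if }\eta\ge0,\\
-1-\lfloor -P(0)\rfloor & \text{if }\eta<0.
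\end{cases}
\]

(2) Write $\rho=f/g$ with $uf+vg=1$, where $f,g,u,v\in K_{j-1}[n]$. Scale so that either $g(0)=1$, or
$g(0)=0$ and $f(0)=1$. Fix values of the earlier variables, and put $b=\den(f(0))$. In both cases $bf(0)$
and $bg(0)$ are coprime integers. Let $D$ be a common denominator for the coefficients of $u$ and $v$. For
sufficiently divisible $n$, the numbers $bf(n)$ and $bg(n)$ are integers congruent to $bf(0)$ and $bg(0)$
mod $Db$. Their gcd divides $Db$, because $uf+vg=1$, so it is $1$. Hence
$\den(\rho)=|g(n)|\den(f(0))$. Take $\beta=\pm g$ and $\rho'=f(0)$.
\end{proof}

\begin{theorem}\label{thm:congruence}
Let $X\subset\Prim$ be invariant under a finite index subgroup $\Gamma$ of $\SL(2,\Z)$. Then membership in
$X$ is detected on $\Prim_+$ by a formula if and only if there is an integer $M\ge1$ such that membership
of $x\in\Prim$ in $X$ depends only on $x$ mod $M$.
\end{theorem}

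Here is the plan. We evaluate a formula at the vectors $W_kx$, where
\[
W_k=U^{n_{2k}}L^{n_{2k-1}}\cdots U^{n_2}L^{n_1}.
\]
For sufficiently divisible exponents $W_kx$ lies in the $\Gamma$-orbit of $x$. We arrange for the value of
the formula to be a rational function of $x$ and the exponents. By Lemma~\ref{lem:descent}, each floor or
gcd in the formula reduces to one that depends only on $x$. A gcd is then removed by shrinking the cell,
and a floor by inserting two more factors at the right end of $W_k$. The vanishing of the resulting
rational function does not depend on the choice of $x$ in the cell, whereas the cell meets many orbits.

\begin{proof}
A congruence condition is clearly detected by a formula. For the converse we first prove the following.

\smallskip
\noindent{\em Claim. For every formula $F$ in two variables and every cell $B$, there are a cell
$B'\subset B$, an integer $k\ge0$ and $\rho\in K_{2k}$ such that $F(W_kx)=\rho$ almost always over $B'$.}
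\smallskip

List the subexpressions of $F$ so that each is a constant, a coordinate, or the result of one operation on
earlier entries. We prove the claim simultaneously for the first $i$ entries, by induction on $i$, starting
with $k=0$. Constants, coordinates and ring operations need no argument. Let $u,v\in K_{2k}$ represent two
earlier entries. By Lemma~\ref{lem:sign}, after shrinking, each is either the zero function or almost
always of one nonzero sign. This deals with $\sgn$, and with the other two operations when $v=0$. So let
$v\ne0$.

We have $\gcd(u,v)=|v|/\den(u/v)$. Applying Lemma~\ref{lem:descent}(2) $2k$ times gives
$\den(u/v)=\beta\den(\rho_0)$ with $\beta\in K_{2k}$ and $\rho_0\in\Q(p,q)$. On a smaller cell
$\den(\rho_0)$ is a polynomial, by Lemma~\ref{lem:shrink}(2) (or trivially, if $\rho_0=0$). So the gcd is
represented by an element of $K_{2k}$.

Similarly, applying Lemma~\ref{lem:descent}(1) $2k$ times gives
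\[
\lfloor u/v\rfloor=\alpha\pm\lfloor\rho_0(x)\rfloor
\]
with $\alpha\in K_{2k}$ and $\rho_0\in\Q(p,q)$. Now take two new variables $m_1,m_2$, and substitute for $x$
the vector
\[
(\tilde p,\tilde q)=U^{m_2}L^{m_1}x,\qquad \tilde q=q+m_1p,\quad \tilde p=p+m_2\tilde q.
\]
This turns $W_kx$ into $W_{k+1}x$, with exponents $m_1,m_2,n_1,\dots,n_{2k}$ in that order. By
Lemma~\ref{lem:stable}, every statement which held almost always over the current cell still does so after
the substitution. So all earlier entries are still represented by rational functions, and it remains to
represent $\lfloor\rho_0(\tilde p,\tilde q)\rfloor$.

Let $\sum_r a_r(q)p^r$, with $a_r\in\Q(q)$, be the polynomial part of $\rho_0$ as a function of $p$. Let
$c_r\in\Q[q]$ be the polynomial part of $a_r$. As a function of $m_2$, the polynomial part of
$\rho_0(\tilde p,\tilde q)$ is $\sum a_r(\tilde q)\tilde p^{\,r}$, and its value at $m_2=0$ is
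$\sum a_r(\tilde q)p^r$. As a function of $m_1$, the polynomial part of this last expression is
$\sum c_r(\tilde q)p^r$, and its value at $m_1=0$ is
\[
C=\sum_r c_r(q)p^r\in\Q[p,q].
\]
So two applications of Lemma~\ref{lem:descent}(1) give
$\lfloor\rho_0(\tilde p,\tilde q)\rfloor=\alpha'+\epsilon\lfloor\epsilon C\rfloor$, where $\epsilon=\pm1$ and
$\alpha'\in\Q(p,q,m_1,m_2)$. By Lemma~\ref{lem:shrink}(3), $\lfloor\epsilon C\rfloor$ is a polynomial on a
smaller cell. This proves the claim.

\medskip

Now suppose that $F$ detects membership in $X$, and let $M$ be given by Lemma~\ref{lem:orbit}. Let
$y,y'\in\Prim$ be congruent mod $M$. By applying powers of $U^M$ and $L^M$ to $y$ we can reach a vector
with $p>q>1$, so the data $(y,M,1,1)$ define a cell $B$. Take $B'$, $k$ and $\rho$ from the claim. If
$\rho\ne0$, shrink $B'$ so that $\rho$ is almost always nonzero.

Let $x\in B'$. Almost always $W_k\in\Gamma$, and $W_kx\in\Prim_+$. So for suitable exponents
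\[
x\in X\iff W_kx\in X\iff F(W_kx)=0\iff \rho\text{ is the zero function}.
\]
The last condition does not involve $x$. By Lemma~\ref{lem:orbit} the cell $B'$ meets both $\Gamma y$ and
$\Gamma y'$. Hence $y\in X$ if and only if $y'\in X$.
\end{proof}

\begin{example}
Floors and gcds really do need different treatment. With $\tilde p$ and $\tilde q$ as above, we have
$\tilde p\equiv p$ mod $\tilde q$, and $\tilde q>p^3$ for large $m_1$. So
\[
\lfloor \tilde p^{\,3}/\tilde q\rfloor=(\tilde p^{\,3}-p^3)/\tilde q
\]
almost always, and the floor has disappeared. On the other hand $\gcd(\tilde p-1,\tilde q)=\gcd(p-1,q)$
almost always, so no number of substitutions simplifies this gcd. It becomes constant on any cell with
$R(t)=t(t-1)$.
\end{example}

\subsection{Allowing more operations}

Some restriction on the operations is necessary. If exponentiation is added to
Definition~\ref{def:formula}, then by a theorem of Mazzanti \cite{Mazzanti} every Kalm\'ar elementary function
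on $\N^d$ becomes a formula. This includes every function computable in polynomial time, so the distinction
between formulas and algorithms disappears.

There are natural operations in between. The inverse of $u$ mod $v$ and the Dedekind sum of $u$ and $v$
can both be read from the Euclidean algorithm. Our proof does not cover them, since they need not become
rational functions on a smaller cell.

\begin{question}
Does Theorem~\ref{thm:four} below remain true if formulas may use modular inverses and Dedekind sums?
\end{question}

\section{Multicurves}\label{multicurve_section}

\subsection{Background}

Let $S$ be an orientable surface of genus $g$ with $s$ punctures and $\chi(S)<0$. Its {\em complexity} is
$3g-3+s$. A {\em multicurve} is an isotopy class of finitely many disjoint simple closed curves, none of
which bounds a disk or a once-punctured disk. Parallel components are allowed, and are counted separately.
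After a pants decomposition and some auxiliary choices are fixed, a multicurve is determined by its
Dehn--Thurston coordinates, which form a vector in $\Z^{6g-6+2s}$.

A train track in $S$, with nonnegative integer weights satisfying the switch conditions, determines a
multicurve. We use two standard facts, for which see \cite{PennerHarer}.
\begin{enumerate}
\item[(T1)] For a fixed train track, the Dehn--Thurston coordinates of this multicurve are piecewise linear
functions of the weights, with finitely many rational pieces.
\item[(T2)] The space of Dehn--Thurston coordinates is a finite union of rational polyhedral cones, on each
of which the multicurves are carried by one train track with weights linear in the coordinates.
\end{enumerate}

A weighted train track gives an exchange with the same number of components. Lay the switches side by
side, let the two rows record the branch ends on the two sides of each switch, and let the bands be the
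branches.

\begin{corollary}
If the Dehn--Thurston coordinates of a sequence of multicurves are eventually quasipolynomial, then so is
the number of components.
\end{corollary}
\begin{proof}
On each residue class of a suitable modulus, the coordinates eventually stay in one of the cones of (T2).
Apply Theorem~\ref{thm:qp}.
\end{proof}

\subsection{A noncongruence family}

Let $F_2$ be the free group on $a$ and $b$. An element is {\em primitive} if it belongs to a basis. We recall
some classical facts, due mostly to Nielsen; see \cite{OsborneZieschang}. The map
$\Aut(F_2)\to\GL(2,\Z)$ is onto. Each $v\in\Prim$ is the abelianization of a primitive element $w_v$, which
is unique up to conjugacy. For $v=(p,q)\in\Prim_+$ one may take the Christoffel word
\[
w_v=a^{e_q}b\cdots a^{e_2}b\,a^{e_1}b,\qquad e_j=\lfloor jp/q\rfloor-\lfloor (j-1)p/q\rfloor .
\]

Define a homomorphism $\varphi$ from $F_2$ to the permutations of $\Z/5$, composed from right to left, by
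\[
\varphi(a)=\sigma=(0\,1\,2\,3\,4),\qquad \varphi(b)=\tau=(0\,4\,1\,2\,3).
\]
Let $X$ be the set of $v\in\Prim$ for which $\varphi(w_v)$ is a $5$-cycle.

\begin{lemma}\label{lem:word}
For $v=(p,q)\in\Prim_+$, the number $\cyc(q,2q,2q,p)$ is the number of cycles of $\varphi(w_v)$.
\end{lemma}
\begin{proof}
Number the objects $0,\dots,5q+p-1$. For $0\le i<5$ and $0\le r<q$, the block reversal sends $iq+r$ to
$\tau(i)q+r+p$. It sends each $z\ge5q$ to $z-5q$. So every cycle meets $\{0,\dots,5q-1\}$, and the first
return map to this set is
\[
(i,r)\longmapsto\bigl(\sigma^{\lfloor (r+p)/q\rfloor}\tau(i),\ (r+p)\bmod q\bigr).
\]
As $p$ and $q$ are coprime, every cycle meets the set $r=0$. It returns to that set after exactly $q$ steps,
and the return map is $\sigma^{e_q}\tau\cdots\sigma^{e_1}\tau=\varphi(w_v)$.
\end{proof}

The use of parabolic elements with coprime widths in the next proof follows \cite{Weitze}.

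\begin{lemma}\label{lem:noncongruence}
The stabilizer $\Gamma$ of $X$ in $\SL(2,\Z)$ has finite index. There is no $M$ such that membership of
$v\in\Prim$ in $X$ depends only on $v$ mod $M$.
\end{lemma}
\begin{proof}
There are finitely many homomorphisms from $F_2$ to a given finite group, so the automorphisms $\theta$ with
$\varphi\theta=\varphi$ form a finite index subgroup of $\Aut(F_2)$. Their images in $\GL(2,\Z)$ preserve $X$.
This proves the first statement.

For $v\in\Prim$ define $t_v\in\SL(2,\Z)$ by $t_v(x)=x+\det(v,x)v$. Let $m$ be the order of $\varphi(w_v)$, and
extend $w_v$ to a basis $w_v,w'$. The automorphism which fixes $w_v$ and sends $w'$ to $w'w_v^m$ preserves
$\varphi$. Hence $t_v^m\in\Gamma$. Now $\sigma$ and $\tau$ have order $5$, while
\[
\sigma^3\tau=(0\,2\,1),\qquad \sigma^4\tau=(0\,3\,4)
\]
have order $3$. So $\Gamma$ contains $t_{(1,0)}^5$, $t_{(0,1)}^5$, $t_{(3,1)}^3$ and $t_{(4,1)}^3$.

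If $v,v'$ is a basis of $\Z^2$, then $t_v$ and $t_{v'}$ generate $\SL(2,\Z)$. So $t_v^m$ and $t_{v'}^m$ generate
$\SL(2,\Z/D)$ whenever $m$ is prime to $D$. Write $M=5^jM'$ with $5\nmid M'$. The $5^{j+1}$th powers of
$t_{(1,0)}$ and $t_{(0,1)}$ are trivial mod $5^j$ and generate $\SL(2,\Z/M')$. The cubes of $t_{(3,1)}$ and
$t_{(4,1)}$ generate $\SL(2,\Z/5^j)$. Thus $\Gamma$ maps onto $\SL(2,\Z/M)$, and every $\Gamma$-orbit in $\Prim$
meets every residue class of primitive vectors mod $M$. Since $(0,1)\in X$ and $(3,1)\notin X$, each such class
meets both $X$ and its complement.
\end{proof}

\begin{theorem}\label{thm:four}
No formula detects the property $\cyc(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=1$ on positive integer
vectors. In particular, no formula computes $\cyc(\lambda_1,\lambda_2,\lambda_3,\lambda_4)$.
\end{theorem}
\begin{proof}
If $F$ detected this property, then by Lemma~\ref{lem:word} the formula $F(q,2q,2q,p)$ would detect membership
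in $X$ on $\Prim_+$. This contradicts Theorem~\ref{thm:congruence} and Lemma~\ref{lem:noncongruence}.
\end{proof}

\begin{corollary}
No formula in the block sizes computes the index of a parabolic subalgebra of $\mathfrak{sl}_n(\mathbb C)$ with
four diagonal blocks, or detects whether it is Frobenius (i.e.\ has index zero).
\end{corollary}
\begin{proof}
By \cite{DergachevKirillov}, the index is one less than the number of cycles of the product of two involutions
of $\{1,\dots,n\}$, one reversing each block and the other reversing the whole interval. So it equals
$\cyc(\lambda_1,\lambda_2,\lambda_3,\lambda_4)-1$.
\end{proof}

\subsection{Components on a surface}

\begin{theorem}\label{thm:surface}
Let $S$ be an orientable surface of genus $g$ with $s$ punctures and $\chi(S)<0$. If $3g-3+s\le 1$, the
number of components of a multicurve is a formula in its Dehn--Thurston coordinates. If
$3g-3+s\ge 2$, no formula in these coordinates detects whether a multicurve is connected.
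\end{theorem}
\begin{proof}
In complexity zero the only multicurve is empty. In complexity one, $S$ is a once-punctured torus or a
four-punctured sphere, and the number of components is the gcd of the two coordinates, suitably normalized.

Suppose that the complexity is at least two and that a formula detects connectedness. By (T1), for any fixed
train track in $S$ there is then a formula in the weights which detects connectedness. We contradict
Theorem~\ref{thm:four}. Write $\lambda=(\lambda_1,\dots,\lambda_4)$ for a vector of positive integers. Either
$(g,s)=(2,0)$, or $2g+s\ge5$, or $(g,s)=(1,2)$.

\medskip

\noindent{\em Case 1: $(g,s)=(2,0)$.} Take one switch and four branches, which leave it on one side in the order
$1,2,3,4$ and return on the other side in the order $4,3,2,1$. The oriented thickening of this track has genus two
and one boundary component, with six cusps. Filling in a disk gives a train track in $S$. With weights $\lambda$,
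the first return map to the switch is the block reversal, so the multicurve has $\cyc(\lambda)$ components. This
is the desired contradiction.

\medskip

\noindent{\em Case 2: $2g+s\ge5$.} Mark $2\sum\lambda_i$ points on a line in the sphere. Above the line draw four
adjacent families of nested arcs, with $\lambda_1,\dots,\lambda_4$ arcs. Below it draw one family of
$\sum\lambda_i$ nested arcs. The result is the bi-rainbow meander $\gamma(\lambda)$.

The upper and lower arcs define two involutions of the marked points, without fixed points. Each component of
$\gamma(\lambda)$ gives two cycles of their product. The product is the block reversal with lengths $2\lambda$,
which has $2\cyc(\lambda)$ cycles. So $\gamma(\lambda)$ has $\cyc(\lambda)$ components.

Puncture the sphere inside the innermost arc of each of the five families. Collapsing each family to one branch
gives a train track $T$ with one switch, whose complementary regions are five punctured monogons and a trigon. It
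carries $\gamma(\lambda)$ with weights $\lambda_1,\dots,\lambda_4,\sum\lambda_i$. Cutting $S$ along $g$ curves gives a
sphere with $2g+s\ge5$ holes, so $S$ contains an essential five-holed sphere. We may therefore regard $T$ as a train
track in $S$, and conclude as in Case~1.

\medskip

\noindent{\em Case 3: $(g,s)=(1,2)$.} Number the five punctures in Case~2. For each $j$, fill in all but the $j$th,
and take the double cover branched over the four filled points. This is a twice-punctured torus, which we identify
with $S$. In the preimage of $T$, each branch point lies in a bigon bounded by two parallel branches. Merging each
such pair gives a train track in $S$. It carries the preimage $\gamma_j(\lambda)$ of $\gamma(\lambda)$, with weights
linear in $\lambda$. So some formula $F_j(\lambda)$ detects whether $\gamma_j(\lambda)$ is connected.

If some $\gamma_j(\lambda)$ is connected, then so is $\gamma(\lambda)$. Conversely, a connected $\gamma(\lambda)$
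separates two of the five punctures from the other three. If $j$ is one of the two, then that side contains exactly
one branch point, so $\gamma_j(\lambda)$ is connected. Therefore the product $F_1F_2F_3F_4F_5$ detects the property
$\cyc(\lambda)=1$, contradicting Theorem~\ref{thm:four}.
\end{proof}

The same conclusion holds in any coordinates for which (T1) is true, for example normal coordinates with respect to
an ideal triangulation.

\end{document}
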